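\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ze}{\zeta}
\newcommand{\co}[1]{\left\langle #1\right\rangle}

\title[Gap probabilities and integration by parts]{Discrete Painlev\'e equations for gap probabilities by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Borodin's theorems expressing the Toeplitz determinants with symbols $e^{\eta(\ze+\ze^{-1})}$ and $(1+\sqrt\xi\ze)^z(1+\sqrt\xi/\ze)^{z'}$ through solutions of the discrete Painlev\'e II and V equations.

The Painlev\'e variables are defined explicitly in terms of orthogonal polynomials. The equations follow from three integrations by parts, division of a polynomial by a linear factor, and the classical recurrences for these polynomials. No Riemann--Hilbert problem, Lax pair or differential equation for the polynomials is used.
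\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The poissonized Plancherel measure and the z-measures are two basic models of random partitions. In both, the distribution function of the largest part is a gap probability of a point process on a lattice. Borodin \cite{Bor} discovered that these functions are governed by discrete Painlev\'e equations. The purpose of this paper is to prove his results directly from the definition of a Toeplitz determinant.

We begin with the statements. For $k\ge0$ put
\begin{align}
p_k&=e^{-\eta^2}\det[f_{i-j}]_{i,j=1}^k,&
\sum_{m\in\Z}f_m\ze^m&=e^{\eta(\ze+\ze^{-1})},\label{p}\\
q_k&=(1-\xi)^{zz'}\det[g_{i-j}]_{i,j=1}^k,&
\sum_{m\in\Z}g_m\ze^m&=(1+\sqrt\xi\ze)^z(1+\sqrt\xi/\ze)^{z'}.\label{q}
\end{align}
Here $\eta\in\C$, and $q_k$ is continued analytically from $|\xi|<1$ to
\[
(z,z',\xi)\in\Omega=\C\times\C\times(\C\setminus[1,+\infty)).
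\]
These are the two distribution functions mentioned above. By Gessel's theorem \cite{G}, $p_k=e^{-\eta^2}\sum_n N_{n,k}\,\eta^{2n}/(n!)^2$, where $N_{n,k}$ counts the permutations of $n$ letters with no increasing subsequence longer than $k$. By \cite{BOk}, $p_k$ and $q_k$ are also the Fredholm determinants $\det(1-K)$ of the discrete Bessel and ${}_2F_1$ kernels restricted to $\{k+\frac12,k+\frac32,\dots\}$. These identifications are quoted in \cite{Bor} as well. We work only with \eqref{p} and \eqref{q}.

\begin{theorem}[Borodin]\label{T1}
Let $x_0=-1$, $x_1=f_1/f_0$, and
\begin{equation}\label{dPII}
x_{n+1}+x_{n-1}=\frac{nx_n}{\eta(x_n^2-1)},\qquad n\ge1.
\end{equation}
For all but countably many $\eta$ this sequence is well defined, and
\[
\frac{p_{k+1}p_{k-1}}{p_k^2}=1-x_k^2,\qquad k\ge1.
\]
\end{theorem}

In \cite{Bor} the relation \eqref{dPII} is also imposed for $n=0$, where it only defines $x_{-1}$. It is a case of the discrete Painlev\'e II equation (dPII), whose link with this symbol goes back to Periwal and Shevitz \cite{PS}. Other derivations can be found in \cite{TW}, \cite{Bai}, \cite{AvM}, \cite{BC}, \cite{VA}. Some of them are already short, and ours is a variant of the known arguments with orthogonal polynomials. The real simplification concerns the second theorem, in which $F$ is the Gauss hypergeometric function.

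\begin{theorem}[Borodin]\label{T2}
Let
\begin{equation}\label{init}
\begin{gathered}
x_0=-\frac{F(1-z,-z';1;\xi)}{z'\xi\,F(1-z,1-z';2;\xi)},\\
y_0=\frac{z'F(-z,-z'-1;1;\xi)\,F(1-z,1-z';2;\xi)}{F(-z,-z';1;\xi)\,F(1-z,-z';2;\xi)},
\end{gathered}
\end{equation}
and for $n\ge0$ let
\begin{align}
x_{n+1}&=\frac{(y_n-(z+z'+n+1))(y_n-(z'+n+1))}{\xi x_ny_n(y_n-z')},\label{dPVa}\\
y_{n+1}&=-y_n+\frac{z+n+1}{1-x_{n+1}}+\frac{z'+n+2}{1-\xi x_{n+1}}+z'.\label{dPVb}
\end{align}
Then for every $k\ge0$
\begin{multline}\label{main}
\Bigl(\frac{q_{k+1}}{q_k}-\frac{q_{k+2}}{q_{k+1}}\Bigr)
\Bigl(\frac{q_{k+2}}{q_{k+1}}-\frac{q_{k+3}}{q_{k+2}}\Bigr)^{-1}
=\frac{(1-\xi x_k)(y_k-z')-(z+k+1)}{(1-\xi x_{k+1})(y_{k+1}-z')-(z+k+2)}\\
\times\frac{(z+k+2)(z'+k+2)(y_k-(z'+k+1))}{(1-\xi x_{k+1})(1-\xi x_k)\,x_ky_k(y_k-z')^2}
\end{multline}
as meromorphic functions on $\Omega$, and no denominator above vanishes identically. In particular, for each $k$ the equality holds outside the zero set of a nonzero holomorphic function on $\Omega$.
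\end{theorem}

The system \eqref{dPVa}, \eqref{dPVb} is a case of the discrete Painlev\'e V equation (dPV) of \cite{Sak}. Borodin's proof passes from the Fredholm determinant to a discrete Riemann--Hilbert problem and then to a Lax pair, whose consistency relations are solved case by case. The nonvanishing of the denominators comes from a degeneration to dPII. This approach was developed in \cite{BB} and \cite{AB}, and the recent $q$-analog \cite{K} also rests on Riemann--Hilbert problems. Adler and van Moerbeke \cite{AvM} derived other recurrences for $q_k$ from the Toeplitz lattice and its Virasoro constraints.

Forrester and Witte reached dPV by two more routes: through Okamoto's theory of Painlev\'e VI \cite{FW1}, and through biorthogonal polynomials on the circle \cite{FW2}, \cite{FW3}. The second route is the closest to ours. It uses a $2\times2$ differential system for the polynomials and their associated functions, expansions of its four coefficient functions at $0$ and $\infty$, and compatibility and bilinear relations among these functions.

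We bypass the differential system. Let $Q_n$ be the orthogonal polynomials of the symbol. To each of the two nonzero finite singular points $t$ of the symbol we attach two numbers $R_n(t)$ and $r_n(t)$, which are normalized moments of $Q_n^2/(\ze-t)$ and $Q_nQ_{n+1}/(\ze-t)$. They satisfy one quadratic and one linear identity, which hold for any symbol and involve no differentiation. Integration by parts adds three linear relations. Borodin's $x_n$ is, up to a constant, the ratio of the two values of $R_n$, and his $y_n$ is an affine function of one value of $r_n$. The quadratic identity then becomes \eqref{dPVa} and the linear one becomes \eqref{dPVb}. The quadratic identity also gives
\begin{equation}\label{second}
\frac{q_{k+2}\,q_k}{q_{k+1}^2}=\frac{(1-\xi x_k)(1-x_{k+1})\,y_k(y_k-z')}{(z+k+1)(z'+k+1)},
\end{equation}
from which \eqref{main} follows in a few lines.

The ingredients have a history. The recurrences for $Q_n$ are classical \cite{Sz}. Integrating products of orthogonal polynomials by parts is Freud's method \cite{Fr}, and it is applied to some intermediate identities in \cite{FW3}. The numbers $R_n$, $r_n$ are modeled on the auxiliary quantities of the ladder operator method \cite{CI}, \cite{BC}, \cite{BCE}. Counterparts of the two identities between them, and of their factorization through functions of the second kind, appear in that method and in \cite{M}, \cite{FW2}, as part of the study of the differential system. Formulas of the type \eqref{second} are also known, see \cite{AB} and \cite[(1.4)]{K}. Our contribution is the observation that these five relations can be checked directly and suffice for the whole of Theorem \ref{T2}. The proofs below use no result from the papers just cited.

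Section 1 treats an arbitrary symbol. Theorem \ref{T1} is proved in \S2, and Theorem \ref{T2} in \S\S3--5, which do not depend on \S2.

\section{Orthogonal polynomials and integration by parts}

This section contains all the identities that do not depend on the form of the symbol.

Let $w(\ze)=\sum_m w_m\ze^m$ be holomorphic and without zeros in an open annulus centered at $0$. For a function $P$ holomorphic in the annulus, write
\[
\co{P}_j=\text{the coefficient of $\ze^j$ in the Laurent series of $Pw$}.
\]
Set $D_n=\det[w_{i-j}]_{i,j=1}^n$, $D_0=1$, and assume that $D_n\ne0$ for all $n$. Then for each $n\ge0$ there is a unique polynomial $Q_n$ of degree at most $n$ such that
\begin{equation}\label{orth}
Q_n(0)=1,\qquad \co{Q_n}_j=0\quad\text{for }1\le j\le n.
\end{equation}
Let $a_n$ be its coefficient of $\ze^n$, and put
\[
h_n=\co{Q_n}_0,\qquad e_n=\co{Q_n}_{n+1}.
\]
The matrix $[w_{i-j}]_{i,j=0}^n$ maps the coefficient vector of $Q_n$ to $(h_n,0,\dots,0)$, so Cramer's rule gives $h_n=D_{n+1}/D_n$.

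For a polynomial $P=\sum_i P_i\ze^i$ we have $\co{PQ_n}_j=\sum_iP_i\co{Q_n}_{j-i}$. Hence
\begin{equation}\label{rule}
\begin{aligned}
\co{PQ_n}_n&=P_nh_n&&\text{if }\deg P\le n,\\
\co{PQ_n}_{n+1}&=P_0e_n+P_{n+1}h_n&&\text{if }\deg P\le n+1.
\end{aligned}
\end{equation}
The first rule, with $n+1$ in place of $n$, gives $\co{Q_nQ_{n+1}}_{n+1}=0$. Evaluating the same quantity by the second rule, we find
\begin{equation}\label{e}
e_n=-a_{n+1}h_n.
\end{equation}

\begin{lemma}[Integration by parts]\label{parts}
Let $\theta=\ze\,d/d\ze$ and $V=(\theta w)/w$. For $n\ge0$,
\[
\co{VQ_n^2}_{n+1}=(n+1)e_n,\quad
\co{VQ_n^2}_{n}=-na_nh_n,\quad
\co{VQ_nQ_{n+1}}_{n+1}=(n+1)e_n.
\]
\end{lemma}

\begin{proof}
Taking the coefficient of $\ze^j$ in $\theta(Pw)=(\theta P+VP)w$ gives $\co{VP}_j=\co{jP-\theta P}_j$. Since $\co{Q_nQ_{n+1}}_{n+1}=0$, the three quantities equal
\begin{gather*}
\co{((n+1)Q_n-2\theta Q_n)\,Q_n}_{n+1},\qquad
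\co{(nQ_n-2\theta Q_n)\,Q_n}_{n},\\
-\co{(\theta Q_n)Q_{n+1}}_{n+1}-\co{(\theta Q_{n+1})Q_n}_{n+1}.
\end{gather*}
By \eqref{rule} these are $(n+1)e_n$, $-na_nh_n$ and $-(n+1)a_{n+1}h_n$. Now use \eqref{e}.
\end{proof}

This is all we need for dPII. For dPV, assume in addition that $e_n\ne0$ for all $n$. Then all $a_n$ are nonzero, and we set $d_n=a_{n+1}/a_n$. By \eqref{e},
\begin{equation}\label{d}
\frac{e_n}{e_{n-1}}=d_n\frac{h_n}{h_{n-1}},\qquad n\ge1.
\end{equation}
The three-term recurrence reads
\begin{equation}\label{rec}
Q_{n+1}=(1+d_n\ze)\,Q_n-\frac{e_n}{e_{n-1}}\,\ze Q_{n-1},\qquad n\ge1.
\end{equation}
Indeed, the right-hand side has degree at most $n+1$ and constant term $1$. It is annihilated by $\co{\,\cdot\,}_j$ for $2\le j\le n$ by \eqref{orth}, for $j=1$ by \eqref{d}, and for $j=n+1$ by the definition of $e_n$ and $e_{n-1}$.

For a point $t$ not in the annulus, define
\[
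R_n(t)=\frac1{e_n}\co{\frac{Q_n^2}{\ze-t}}_n,\qquad
r_n(t)=\frac1{e_n}\co{\frac{Q_nQ_{n+1}}{\ze-t}}_n,\qquad
\gamma_n(t)=\co{\frac{Q_n}{\ze-t}}_n.
\]

\begin{lemma}\label{div}
For $n\ge0$, omitting the argument $t$ of $R_n$, $r_n$, $\gamma_n$, we have
\begin{equation}\label{fact}
e_nR_n=Q_n(t)\gamma_n,\qquad e_nr_n=tQ_n(t)\gamma_{n+1},\qquad e_n(r_n+1)=Q_{n+1}(t)\gamma_n.
\end{equation}
Consequently,
\begin{align}
r_n(r_n+1)&=t\,\frac{e_{n+1}}{e_n}\,R_nR_{n+1},\label{quad}\\
r_n+r_{n+1}+1&=(1+td_{n+1})\,R_{n+1}.\label{lin}
\end{align}
\end{lemma}

\begin{proof}
Since $Q_n=(\ze-t)\cdot Q_n/(\ze-t)$, the conditions \eqref{orth} give
\begin{equation}\label{shift}
\co{\frac{Q_n}{\ze-t}}_{j-1}=t\co{\frac{Q_n}{\ze-t}}_{j},\qquad 1\le j\le n.
\end{equation}
In particular, $\co{Q_{n+1}/(\ze-t)}_n=t\gamma_{n+1}$. Now divide with remainder:
\[
\frac{Q_n}{\ze-t}=\frac{Q_n(t)}{\ze-t}+S_n,\qquad \deg S_n<n.
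\]
By \eqref{orth}, $\co{S_nQ_n}_n=\co{S_nQ_{n+1}}_n=0$, which proves the first two formulas in \eqref{fact}. Dividing $Q_{n+1}$ instead, and using $\co{S_{n+1}Q_n}_n=a_{n+1}h_n=-e_n$, we get the third.

To obtain \eqref{quad}, multiply the second formula by the third and use the first. To obtain \eqref{lin}, put $\ze=t$ in \eqref{rec} and multiply by $\gamma_n/e_n$. By \eqref{fact} the result is $r_n+1=(1+td_n)R_n-r_{n-1}$ for $n\ge1$.
\end{proof}

\section{Exponential symbol and dPII}

Here we prove Theorem \ref{T1}. Take $w=e^{\eta(\ze+\ze^{-1})}$, so that $V=\eta(\ze-\ze^{-1})$. Each $D_n$ is an entire function of $\eta$ equal to $1$ at $\eta=0$. After discarding countably many values of $\eta$ we may assume that $\eta\ne0$ and all $D_n\ne0$.

\begin{proof}[Proof of Theorem \ref{T1}]
Since $w(1/\ze)=w(\ze)$, we have $\co{\ze^{n+1}Q_n(1/\ze)}_j=\co{Q_n}_{n+1-j}$. By \eqref{orth} and \eqref{e}, the polynomial $Q_n(\ze)+a_{n+1}\ze^{n+1}Q_n(1/\ze)$ therefore satisfies the conditions defining $Q_{n+1}$. Applying $\co{\,\cdot\,}_0$ to it, we get
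\begin{equation}\label{szego}
h_{n+1}=h_n+a_{n+1}e_n=(1-a_{n+1}^2)h_n.
\end{equation}
In particular $a_{n+1}^2\ne1$. By \eqref{rule}, the third identity of Lemma \ref{parts} reads
\[
\eta(a_nh_{n+1}-e_{n+1})=(n+1)e_n.
\]
Using \eqref{e} and \eqref{szego} we rewrite this as
\[
\eta(1-a_{n+1}^2)(a_n+a_{n+2})=-(n+1)a_{n+1}.
\]
As $a_0=1$ and $a_1=-f_1/f_0$, the sequence of the theorem is $x_n=-a_n$. Finally, $p_{k+1}p_{k-1}/p_k^2=h_k/h_{k-1}=1-x_k^2$ by \eqref{szego}.
\end{proof}

\section{Binomial symbol and dPV}

In this section we construct a solution of \eqref{dPVa}, \eqref{dPVb}.

Let $0<|\xi|<1$. The substitution $\ze\mapsto-\ze/\sqrt\xi$ conjugates Toeplitz matrices by diagonal ones and turns the symbol in \eqref{q} into
\[
w=w^{(z,z')}=(1-\ze)^z(1-\xi/\ze)^{z'},\qquad |\xi|<|\ze|<1.
\]
Thus $q_k=(1-\xi)^{zz'}D_k$. We will use Lemma \ref{div} with $t=1$ and $t=\xi$. Note that
\begin{equation}\label{contig}
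(\ze-1)^{\pm1}w=-w^{(z\pm1,z')},\qquad(\ze-\xi)^{\pm1}w=\ze^{\pm1}w^{(z,z'\pm1)}.
\end{equation}

Call a triple $(z,z',\xi)$ with $0<|\xi|<1$ \emph{generic} if $z,z'\notin\Z$ and
\[
\det\bigl[w^{(z+\mu,z'+\nu)}_{m+i-j}\bigr]_{i,j=1}^n\ne0\qquad\text{for all }\mu,\nu,m\in\Z,\ n\ge1.
\]
Each of these determinants is holomorphic in $(z,z',\xi)$, and none is identically zero. Indeed, take $(z+\mu,z'+\nu)=(m,0)$ if $m\ge0$ and $(0,-m)$ if $m<0$; the matrix is then triangular with nonzero diagonal. Hence generic triples are dense in $\C\times\C\times\{0<|\xi|<1\}$.

Until the last step of \S5 we fix a generic triple. The nonvanishing of the determinants means the following.
\begin{itemize}
\item[$(*)$] If $P\ne0$ is a polynomial of degree less than $n$ and $\mu,\nu\in\Z$, then $Pw^{(z+\mu,z'+\nu)}$ cannot have $n$ consecutive zero Laurent coefficients.
\end{itemize}

\begin{lemma}\label{nonzero}
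The numbers $D_n$, $e_n$, $h_n-h_{n+1}$, $R_n(1)$, $R_n(\xi)$ are nonzero for all $n\ge0$.
\end{lemma}

\begin{proof}
For $D_n$ this is part of the definition. In the other cases vanishing would contradict $(*)$. If $e_n=0$, then $Q_nw$ has $n+1$ consecutive zero coefficients. If $h_n=h_{n+1}$, the same is true of $Pw$, where $P=(Q_{n+1}-Q_n)/\ze$ has degree $n$ by \eqref{e}.

Now let $t\in\{1,\xi\}$ and recall \eqref{contig}. If $Q_n(t)=0$, then $P=Q_n/(\ze-t)$ has degree less than $n$, while $P\cdot(\ze-t)w$ has $n$ consecutive zero coefficients. If $\gamma_n(t)=0$, then $Q_n\cdot w/(\ze-t)$ has $n+1$ consecutive zero coefficients by \eqref{shift}. So $R_n(t)\ne0$ by \eqref{fact}.
\end{proof}

\begin{proposition}[dPV]\label{PV}
The sequences
\begin{equation}\label{xy}
x_n=-\frac{zR_n(1)}{\xi z'R_n(\xi)},\qquad y_n=z'(r_n(\xi)+1)
\end{equation}
satisfy \eqref{dPVa} and \eqref{dPVb}. None of $x_n$, $1-x_n$, $1-\xi x_n$, $y_n$, $y_n-z'$ is zero.
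\end{proposition}

\begin{proof}
Write $V=(\theta w)/w$ in two ways:
\[
V=\frac{z\ze}{\ze-1}+\frac{z'\ze}{\ze-\xi}-z'=\frac{z}{\ze-1}+\frac{z'\xi}{\ze-\xi}+z.
\]
Insert the first expression into the first and third identities of Lemma \ref{parts}, and the second expression into the second identity. By \eqref{rule},
\[
\co{Q_n^2}_{n+1}=e_n,\qquad \co{Q_n^2}_n=a_nh_n=-e_n/d_n,\qquad \co{Q_nQ_{n+1}}_{n+1}=0,
\]
so after division by $e_n$ we obtain
\begin{equation}\label{sums}
\begin{aligned}
zR_n(1)+z'R_n(\xi)&=z'+n+1,\\
zR_n(1)+\xi z'R_n(\xi)&=(z+n)/d_n,\\
zr_n(1)+z'r_n(\xi)&=n+1.
\end{aligned}
\end{equation}
The first two right-hand sides are nonzero. Hence $1-\xi x_n\ne0$ and $1-x_n\ne0$, and in the variables \eqref{xy} the three relations become
\begin{equation}\label{solved}
z'R_n(\xi)=\frac{z'+n+1}{1-\xi x_n},\qquad
\xi d_nz'R_n(\xi)=\frac{z+n}{1-x_n},\qquad
zr_n(1)=z'+n+1-y_n.
\end{equation}

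By Lemma \ref{nonzero}, $x_n\ne0$ and the right-hand side of \eqref{quad} is nonzero for $t=1,\xi$. In particular $y_n(y_n-z')\ne0$. Divide \eqref{quad} at $t=1$ by \eqref{quad} at $t=\xi$, and multiply by $(z/z')^2$. This gives
\[
\frac{(z'+n+1-y_n)(z+z'+n+1-y_n)}{(y_n-z')\,y_n}=\xi x_nx_{n+1},
\]
which is \eqref{dPVa}. Next, multiply \eqref{lin} at $t=\xi$ by $z'$. By \eqref{solved} this gives
\[
y_n+y_{n+1}-z'=\frac{z'+n+2}{1-\xi x_{n+1}}+\frac{z+n+1}{1-x_{n+1}},
\]
which is \eqref{dPVb}.
\end{proof}

\section{Toeplitz determinant and dPV}

We now express the determinants through the sequences \eqref{xy}. Since $q_{k+1}/q_k=h_k$, the left-hand side of \eqref{second} is
\[
u_k=h_{k+1}/h_k.
\]
By Lemma \ref{nonzero}, $u_k\ne0,1$.

\begin{proposition}\label{tau}
The sequences \eqref{xy} satisfy \eqref{second} for all $k\ge0$.
\end{proposition}

\begin{proof}
By \eqref{d}, $e_{k+1}/e_k=d_{k+1}u_k$. So \eqref{quad} at $t=\xi$, multiplied by $(z')^2$, reads
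\[
y_k(y_k-z')=u_k\cdot z'R_k(\xi)\cdot\xi d_{k+1}z'R_{k+1}(\xi).
\]
The last two factors are given by \eqref{solved}.
\end{proof}

\begin{corollary}\label{cor}
The sequences \eqref{xy} satisfy \eqref{main} for all $k\ge0$, and all denominators in \eqref{main} are nonzero.
\end{corollary}

\begin{proof}
For a given $k$ abbreviate
\[
X=\xi x_k,\quad y=y_k,\quad s=y_k-z',\quad \alpha=z+k+1,\quad \beta=z'+k+1,
\]
and put $E_k=(1-X)s-\alpha$, $G_k=(1-X)y-\beta$. Then \eqref{dPVa} and \eqref{second} read
\begin{equation}\label{short}
Xys\,x_{k+1}=(s-\alpha)(y-\beta),\qquad \alpha\beta\,u_k=(1-X)(1-x_{k+1})\,ys.
\end{equation}
The first equality shows that $y\ne\beta$. Eliminating $x_{k+1}$, we get
\begin{equation}\label{EG}
\begin{aligned}
X\alpha\beta(1-u_k)&=X\alpha\beta-(1-X)\bigl(Xys-(s-\alpha)(y-\beta)\bigr)\\
&=(1-X)^2ys-(1-X)(\alpha y+\beta s)+\alpha\beta=E_kG_k.
\end{aligned}
\end{equation}
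Thus $E_k$ and $G_k$ are nonzero for every $k$. Equation \eqref{dPVb} says that $G_{k+1}/(1-\xi x_{k+1})=\alpha/(1-x_{k+1})-s$. Together with the first equality in \eqref{short}, this yields
\begin{equation}\label{GG}
\frac{(1-x_{k+1})\,G_{k+1}}{1-\xi x_{k+1}}=sx_{k+1}-(s-\alpha)=\frac{sx_{k+1}G_k}{y-\beta}.
\end{equation}
By \eqref{short}, and \eqref{EG} for $k$ and $k+1$, the left-hand side of \eqref{main} equals
\[
\frac{1-u_k}{u_k}\cdot\frac1{1-u_{k+1}}
=\frac{E_kG_k}{X(1-X)(1-x_{k+1})\,ys}\cdot\frac{\xi x_{k+1}(\alpha+1)(\beta+1)}{E_{k+1}G_{k+1}}.
\]
Substituting $(1-x_{k+1})G_{k+1}$ from \eqref{GG}, we obtain
\[
\frac{E_k}{E_{k+1}}\cdot\frac{(\alpha+1)(\beta+1)(y-\beta)}{(1-\xi x_{k+1})(1-X)\,x_k\,y\,s^2},
\]
which is the right-hand side of \eqref{main}.
\end{proof}

\section{Initial conditions for dPV}

It remains to compute $x_0$, $y_0$ and to pass from generic triples to all of $\Omega$. Multiplying the two binomial series, we find for $m\ge0$
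\begin{equation}\label{coef}
\begin{aligned}
w^{(z,z')}_m&=\frac{(-z)_m}{m!}\,F(m-z,-z';m+1;\xi),\\
w^{(z,z')}_{-m}&=\xi^m\,\frac{(-z')_m}{m!}\,F(-z,m-z';m+1;\xi),
\end{aligned}
\end{equation}
where $(c)_m=c(c+1)\cdots(c+m-1)$. These functions are holomorphic on $\Omega$, and hence so is $q_k$.

\begin{proposition}\label{start}
The sequences \eqref{xy} have the initial values \eqref{init}.
\end{proposition}

\begin{proof}
We have $Q_0=1$, $e_0=w_1$ and $Q_1=1-(w_1/w_0)\ze$. By \eqref{contig},
\[
\gamma_0(1)=-w_0^{(z-1,z')},\qquad \gamma_0(\xi)=w_1^{(z,z'-1)},\qquad
Q_1(\xi)=\frac{w_0-\xi w_1}{w_0}=\frac{w_0^{(z,z'+1)}}{w_0}.
\]
Hence \eqref{fact} gives
\[
x_0=\frac{z\,w_0^{(z-1,z')}}{\xi z'\,w_1^{(z,z'-1)}},\qquad
y_0=\frac{z'\,w_0^{(z,z'+1)}\,w_1^{(z,z'-1)}}{w_0\,w_1}.
\]
All factors here are nonzero by genericity, and \eqref{coef} turns these formulas into \eqref{init}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
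At a generic triple, Propositions \ref{PV} and \ref{start} show that the sequences of the theorem are well defined and coincide with \eqref{xy}. By Corollary \ref{cor} they satisfy \eqref{main}, and no denominator in \eqref{init}--\eqref{main} vanishes.

By induction on $n$, the functions $x_n$ and $y_n$ of the theorem are therefore ratios of holomorphic functions on $\Omega$, with denominators that do not vanish at generic triples. The same then holds for both sides of \eqref{main}. The two sides agree at all generic triples, which are dense in an open subset of the connected set $\Omega$. Hence they agree identically. The same argument extends \eqref{second} to $\Omega$.
\end{proof}

\end{document}
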